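\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Splittings of groups and a formula for nested sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of two theorems of Scott and Swarup: splittings with
intersection number zero have a unique common refinement, and an almost
invariant set with self-intersection number zero comes from a splitting. Both
proofs rest on one counting formula, which removes all inessential
intersections at once.
\end{abstract}

Take finitely many essential closed curves on a closed hyperbolic surface, and
lift them to lines in the universal cover. Two of these lines may meet even
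though their ends do not force them to. All such meetings can be removed in one
step, by replacing each curve by its geodesic. In particular, simple curves
with intersection number zero become disjoint or equal, and a curve with
self-intersection number zero becomes a cover of a simple curve. Freedman, Hass
and Scott \cite{FHS} showed that least area surfaces do the same job in
$3$--manifolds.

In \cite{Sc2}, Scott defined intersection numbers in any finitely generated
group $G$. One side of a line is replaced by an almost invariant subset of $G$,
a simple curve by a splitting of $G$, and a system of disjoint simple curves by
a graph of groups. Splittings are called \emph{compatible up to conjugacy} if
their conjugacy classes are those given by the edges of one graph of groups
structure on $G$. The two main results of Scott and Swarup in \cite{SS}, which
are Theorems 2.5 and 2.8 there, read as follows.

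\medskip\noindent\textbf{Theorem \ref{compatible}}\quad\textsl{Splittings
$s_1,\dots,s_n$ of a finitely generated group $G$ over finitely generated
subgroups are compatible up to conjugacy exactly when their pairwise
intersection numbers vanish. The $s_i$ then determine the underlying graph of
the resulting graph of groups, and determine its edge and vertex groups up to
conjugacy.}

\medskip\noindent\textbf{Theorem \ref{exists}}\quad\textsl{Let $H\subset G$ be
finitely generated groups, and let $X$ be a non-trivial $H$--almost invariant
subset of $G$ with self-intersection number zero. Then $X$ is equivalent to a
set associated to a splitting of $G$ over a subgroup which contains $H$ with
finite index.}

\medskip
The proofs in \cite{SS} have no counterpart of the passage to geodesics.
Following Scott \cite{Sc1}, they order the translates of the given sets by
almost inclusion, check that this order satisfies Dunwoody's axioms for the
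edges of a tree, and then identify the resulting splitting. The order exists
only when equivalent translates are nested, a condition later called good
position. To achieve it, Scott and Swarup study commensurisers and normalisers
and use a theorem of Scott and Wall \cite{SW} on ends, with separate arguments
for quotient groups $\mathbb Z_2$, $\mathbb Z$ and $\mathbb Z_2*\mathbb Z_2$.

A counterpart of geodesics, called very good position, was found by Niblo,
Sageev, Scott and Swarup \cite{NSSS}. Their proof starts from the good position
and the order of \cite{SS}, and builds a cubing from them. For splittings there
are other approaches. Guirardel \cite{Gu} obtains a common refinement of two
trees from a core in their product, Guirardel and Levitt \cite{GL} treat
pairwise compatible irreducible trees using length functions, and Lassonde
\cite{La} adapts the argument of \cite{SS} to Bass--Serre trees. These three
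works also apply to edge groups which are not finitely generated, which we do
not consider. They start from actions on trees, and so do not give Theorem
\ref{exists}.

Our observation is that the counterpart of the geodesic can simply be written
down. For a translate $U$ and an element $g$ of $G$, we count the translates
which contain $g$ and lie almost inside $U$, and subtract the number which
contain $g$ and lie almost inside the complement of $U$. Translates level with
$U$ or its complement get half weight. We then replace $U$ by the set where the
result is positive. No preparation of the given sets is needed, and the new
sets are nested under ordinary inclusion. Thus good position, the
commensurisers, the theory of ends, the modified order and the cubing all
disappear from the proof. Beyond the dictionary of Bass--Serre theory, the only
result we quote is Dunwoody's construction of a tree from nested sets. We keep
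two short arguments from the earlier work, the symmetry of crossing and a
finiteness property of non-nested pairs, and we prove both.

In section 1, we fix terminology and prove the nesting theorem, Theorem
\ref{nesting}. In section 2, we show that a tree can be read off from the
equivalence classes of its almost invariant sets, and deduce the two theorems
above.

\section{Preliminaries and the nesting theorem}

Throughout, $G$ is a finitely generated group, acting on the left on a locally
finite Cayley graph with metric $d$. For $A\subset G$, we write $A^*$ for the
complement, $N_r(A)$ for the $r$--neighbourhood, and $\partial A$ for the set
of endpoints of edges which join $A$ to $A^*$.

Let $H$ be a subgroup. A subset of $G$ is \emph{$H$--finite} if finitely many
cosets $Hg$ cover it. A subset $X$ is \emph{$H$--almost invariant} if $HX=X$
and $\partial X$ is $H$--finite. It is \emph{non-trivial} if neither $X$ nor
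$X^*$ is $H$--finite. In that case $\partial X$ is a non-empty finite union of
cosets $Hg$. So a set is $H$--finite exactly when it lies in a bounded
neighbourhood of $\partial X$, or equally of any one coset $Hp$.

\begin{definition}
Let $X$ and $Y$ be non-trivial almost invariant sets over $H$ and $K$. Their
\emph{corners} are the four intersections of $X$ or $X^*$ with $Y$ or $Y^*$.
The sets are \emph{nested} if some corner is empty, and $X$ \emph{crosses} $Y$
if no corner is $K$--finite. Their \emph{intersection number} counts the double
cosets $KgH$ for which $gX$ crosses $Y$. They are \emph{equivalent}, written
$X\sim Y$, if they differ by an $H$--finite set.
\end{definition}

Write $A\preceq B$ if $A\subset N_r(B)$ for some $r$. This relation is plainly
transitive and $G$--invariant. Part 2 of the next lemma is Scott's symmetry of
crossing \cite{Sc2}.

\begin{lemma}\label{basic}
Let $X$ be a non-trivial $H$--almost invariant set, and let $A\subset G$.
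\begin{enumerate}
\item $A\preceq X$ if and only if $A\cap X^*$ is $H$--finite. In particular
$X^*\not\preceq X$, and likewise $X\not\preceq X^*$.
\item If $A\preceq X$, then $X^*\preceq A^*$.
\item $H$ has finite index in the stabiliser of $X$, and each point of $G$ lies
in $\partial U$ for only finitely many translates $U$ of $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part 1 holds because the distances from a point of $X^*$ to $X$ and to
$\partial X$ differ by at most one.

For part 2, let $A\subset N_r(X)$ and use part 1 to find $p$ with $d(p,X)>r$.
Then $Hp\subset A^*$. The $H$--finite set $A\cap X^*$ lies in a bounded
neighbourhood of $Hp$, and the rest of $X^*$ lies in $A^*$.

For part 3, write $\partial X=HF$ with $F$ finite. The stabiliser of $X$ acts
freely on $HF$, so $H$ has finite index in it. If $p\in\partial(gX)$, then
$g\in pF^{-1}H$, which leaves finitely many possibilities for $gX$.
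\end{proof}

It follows that, for non-trivial almost invariant sets, $X\sim Y$ means
$X\preceq Y\preceq X$. Also $X$ fails to cross $Y$ exactly when $U\preceq V$
for some $U\in\{X,X^*\}$ and $V\in\{Y,Y^*\}$. Hence the vanishing of an
intersection number is unaffected if we translate a set, complement it, or
replace it by an equivalent one.

Next we pass to trees. Let $G$ act on a tree $T$ with a base vertex $o$. For an
oriented edge $e$, let $\bar e$ be its reverse and $G_e$ its stabiliser. Let
$T_e$ be the side of $e$ which contains its initial vertex, and put
\[
X_e=\{g\in G: go\in T_e\}.
\]
These sets are pairwise nested. For any vertices $x$ and $y$, the set of $g$
such that $e$ separates $gx$ from $gy$ is $G_e$--finite, since $g^{-1}e$ must
lie in the segment $[x,y]$. Taking $x=o$ and $y=so$, for each generator $s$,
shows that $X_e$ is $G_e$--almost invariant. The same fact shows that moving
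$o$ changes $X_e$ only by a $G_e$--finite set. Subdividing edges, or collapsing
other orbits of edges, does not change $X_e$.

A \emph{$G$--tree} is a tree on which $G$ acts without inversions. By
Bass--Serre theory \cite{Se}, a splitting over $H$ corresponds to a $G$--tree
with one orbit of edges, no fixed vertex, and an edge $e$ with $G_e=H$.
Conjugacy of splittings corresponds to isomorphism of $G$--trees. We call $X_e$
a set \emph{associated} to the splitting. Up to equivalence and complementation
it is the standard set used in \cite{SS}, and intersection numbers of
splittings are those of their associated sets. The set $X_e$ is non-trivial.
Indeed the tree has no vertex of valence one, so the orbit $Go$ is unbounded on
both sides of $e$, whereas a $G_e$--finite set moves $o$ within a bounded
region. Conversely, if $G$ fixes a vertex of a tree, then moving $o$ to that
vertex shows that every $X_e$ is trivial.

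A tree with at least one edge is determined by its oriented edges, together
with reversal and the order given by inclusion of the $T_e$. For distinct edges
$e$ and $f$ have the same initial vertex exactly when
$T_{\bar f}\subsetneq T_e$ with no $T_c$ strictly between them. We need the
following case of Dunwoody's existence theorem \cite[Theorem 2.1]{Du}.

\begin{theorem}[Dunwoody]\label{dunwoody}
Let $\mathcal F$ be a family of pairwise nested, non-empty, proper subsets of a
set, closed under complementation. Suppose that only finitely many members lie
between any two given members. Then $\mathcal F$ is the set of oriented edges
of a tree $T$ in which $U^*$ is the reverse of $U$, and $T_U\subset T_V$ if and
only if $U\subset V$.
\end{theorem}

We will use it through the following standard consequence.

\begin{corollary}\label{tree}
Let $Y_1,\dots,Y_n$ be non-trivial almost invariant sets whose translates are
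all pairwise nested. Then there is a based $G$--tree with exactly $n$ orbits of
edges, represented by $e_1,\dots,e_n$, such that $X_{e_i}=Y_i$ and $G_{e_i}$ is
the stabiliser of $Y_i$.
\end{corollary}

\begin{proof}
Let $\mathcal F$ consist of the translates of the $Y_i$ and $Y_i^*$. By Lemma
\ref{basic}(3), applied along a path, only finitely many members separate two
given points. So Theorem \ref{dunwoody} gives a tree $T$, on which $G$ acts.
For the same reason there is a minimal member $U$ containing $1$. Let $o$ be
the initial vertex of the edge $U$. If $o\in T_V$, then $U\subset V$ or
$V^*\subsetneq U$, and in both cases $1\in V$. Applying this also to $V^*$
shows that $o\in T_V$ if and only if $1\in V$. By equivariance,
$V=\{g:go\in T_V\}$.

Now bisect each edge which is inverted by $G$. Then, whenever $r$ of the $Y_i$
give the same edge of $G\backslash T$, cut that edge into $r$ pieces and allot
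one piece to each of them.
\end{proof}

For the rest of this section, let $X_1,\dots,X_n$ be non-trivial almost
invariant sets over \emph{finitely generated} subgroups $H_1,\dots,H_n$, and
let $E$ be the set of all translates of the $X_i$ and $X_i^*$. Here is our main
tool.

\begin{theorem}\label{nesting}
There are non-trivial $H_i$--almost invariant sets $Y_i\sim X_i$ such that
$gY_i$ and $g'Y_j$ are nested whenever $gX_i$ and $g'X_j$ do not cross.
\end{theorem}

To construct the $Y_i$, we define a weight $w(Z,U)$ for $Z,U\in E$.
\begin{itemize}
\item If $Z\not\sim U$, then $w(Z,U)$ is $2$ when $Z\preceq U$, and $0$
otherwise.
\item If $Z\sim U$, then $w(Z,U)$ is $2$ when $Z\subsetneq U$, is $0$ when
$Z\supsetneq U$, and is $1$ otherwise.
\end{itemize}
Thus $w(U,U)=1$, and
\begin{equation}\label{two}
w(Z,U)+w(Z^*,U^*)=2\qquad\text{whenever }Z\sim U.
\end{equation}
Our formula is
\begin{equation}\label{formula}
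f_U(g)=\sum_{Z\in E,\ g\in Z}\bigl(w(Z,U)-w(Z,U^*)\bigr),
\qquad Y_i=\{g:f_{X_i}(g)>0\}.
\end{equation}
To see where it comes from, suppose that $E$ is already nested, and so is the
edge set of a tree. Then $f_U(g)$ is twice the signed distance from $go$ to the
midpoint of the edge $U$. The point is that this expression for the distance
makes sense before we have a tree. Taking level sets of a sum of characteristic
functions is also familiar from topology, as oriented cut and paste.

Our first lemma shows that the sum is finite. Its argument is that of Lemmas
1.11 and 1.15 of \cite{SS}, which draw on \cite{Sc1} and \cite{SW}. It is the
only place where we use finite generation of the $H_i$.

\begin{lemma}\label{bound}
There is a number $D$ such that $Z\subset N_D(U)$ whenever $w(Z,U)>0$. Further,
each sum in \eqref{formula} has only finitely many non-zero terms.
\end{lemma}

\begin{proof}
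Write $\partial X_i=H_iF_i$ with $F_i$ finite. Choose $r$ so that, for each
$i$, the set $N_r(\partial X_i)$ contains paths from $1$ to the points of $F_i$
and to a finite set of generators of $H_i$. Then $C_U=N_r(\partial U)$ spans a
connected subgraph, for every $U\in E$.

Suppose that $C_U$ and $C_V$ are disjoint. Then each lies on one side of the
other set, so after complementing we may assume that $C_U\subset V^*$ and
$C_V\subset U^*$. Now $U\cap V$ misses $\partial U\cup\partial V$. No edge
leaves it, so it is empty. Hence any non-nested pair can be translated so that
$1\in C_U\cap C_V$. By Lemma \ref{basic}(3), the non-nested pairs in $E$
therefore fall into finitely many $G$--orbits.

Let $w(Z,U)>0$, so that $Z\preceq U$ and $U$ is not a proper subset of $Z$. We
cannot have $U\subset Z^*$ or $U^*\subset Z$, as these give $Z\preceq Z^*$ and
$U^*\preceq U$ respectively. So if $Z$ and $U$ are nested, then $Z\subset U$.
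The remaining pairs lie in finitely many orbits, and one $D$ serves for all of
them.

Finally, given $U$ and $g$, choose $p$ with $d(p,U)>D$. Any $Z$ with $g\in Z$
and $w(Z,U)>0$ separates $g$ from $p$, so there are finitely many such $Z$. The
same holds for $U^*$.
\end{proof}

The second lemma says that the graphs of our functions are disjoint or equal,
just as the geodesics would be.

\begin{lemma}\label{sign}
If $U,V\in E$ and $U\preceq V$, then $f_V-f_U$ is everywhere positive or is
constant.
\end{lemma}

\begin{proof}
We have $f_V(g)-f_U(g)=\sum_{Z\ni g}c(Z)$, where
\[
c(Z)=\bigl[w(Z,V)-w(Z,U)\bigr]+\bigl[w(Z,U^*)-w(Z,V^*)\bigr].
\]

Suppose that $U\not\sim V$. If $w(Z,U)>0$, then $Z\preceq U\preceq V$ and
$Z\not\sim V$, so that $w(Z,V)=2$. Hence the first bracket is never negative.
As $V^*\preceq U^*$, the same is true of the second. The first bracket equals
$2-1$ when $Z=U$, and the second equals $1-0$ when $Z=U^*$. Every $g$ lies in
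$U$ or $U^*$, so the sum is positive.

Suppose that $U\sim V$. If $Z$ is equivalent to neither $U$ nor $U^*$, then
$c(Z)=c(Z^*)=0$. If $Z\sim U$, then \eqref{two} gives
\[
c(Z)=w(Z,V)-w(Z,U)=w(Z^*,U^*)-w(Z^*,V^*)=c(Z^*).
\]
Thus $c(Z)=c(Z^*)$ for all $Z$. Every $g$ lies in exactly one of $Z$ and $Z^*$,
so the sum does not depend on $g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nesting}]
For $U\in E$, let $Y(U)=\{f_U>0\}$, so that $Y_i=Y(X_i)$. The weights are
$G$--invariant, so $Y(gU)=gY(U)$. In particular $H_iY_i=Y_i$.

If $d(g,U)>D$, then Lemma \ref{bound} shows that no term of $f_U(g)$ is
positive, while the term $Z=U^*$ equals $-1$. So $f_U(g)<0$. As $f_{U^*}=-f_U$,
we also have $f_U(g)>0$ when $d(g,U^*)>D$. Hence $Y_i\preceq X_i$ and
$Y_i^*\preceq X_i^*$. By Lemma \ref{basic}(1), the sets $Y_i$ and $X_i$ differ
by an $H_i$--finite set. So $Y_i$ is a non-trivial $H_i$--almost invariant set
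equivalent to $X_i$.

If $U\preceq V$, then by Lemma \ref{sign} one of $f_U<f_V$, $f_U=f_V$,
$f_U>f_V$ holds throughout $G$. In each case the four sets
\[
\{f_U>0\},\qquad\{f_U\ge0\},\qquad\{f_V>0\},\qquad\{f_V\ge0\}
\]
are totally ordered by inclusion. They are $Y(U)$, $Y(U^*)^*$, $Y(V)$ and
$Y(V^*)^*$. So each of $Y(U)$ and $Y(U^*)$ is nested with each of $Y(V)$ and
$Y(V^*)$. This covers every pair in $E$ which does not cross.
\end{proof}

\begin{remark}
For an example, take $G=\mathbb Z$ and $X=\{0,2,3,4,\dots\}$, which is not
nested with $X+1$. Then $f_X(g)=2g-1$, so $Y(X)=\{1,2,3,\dots\}$.

Note also that we allowed members of $E$ to cross. So Theorem \ref{nesting}
reproves the existence of very good position, due to \cite{NSSS}, for arbitrary
intersection numbers.
\end{remark}

\section{Zero intersection numbers}

Theorem \ref{nesting} changes sets within their equivalence classes, so we need
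to know that this does not change the splittings. The next lemma shows this,
and also gives the uniqueness in Theorem \ref{compatible}. The case $n=1$
corresponds to Lemma 2.3 of \cite{SS}. We avoid the analysis of normalisers
made there by the usual device of forgetting vertices of valence two.

\begin{lemma}\label{rigid}
Let $T$ and $T'$ be based $G$--trees, each with exactly $n$ orbits of edges,
represented by $e_1,\dots,e_n$ and $e_1',\dots,e_n'$. If $X_{e_i}$ and
$X_{e_i'}$ are non-trivial and equivalent for each $i$, then $T$ and $T'$ are
isomorphic $G$--trees.
\end{lemma}

\begin{proof}
The equivalence classes of the sets $X_e$ form a $G$--set $\mathcal C$, with
the order $\preceq$ and the involution $*$, which is the same for both trees.
Non-triviality implies that neither tree has a vertex of valence one. For if
$T_e$ were a single vertex, that vertex would have stabiliser $G_e$, and $X_e$
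would be $G_e$--finite.

Call a vertex of valence at least three a \emph{branch vertex}. Call two
oriented edges \emph{parallel} if they point the same way along a segment with
no branch vertex in its interior. We claim that
\begin{equation}\label{order}
X_e\preceq X_f\quad\Longleftrightarrow\quad
T_e\subset T_f\ \text{ or }\ e\text{ is parallel to }f.
\end{equation}
If $e$ and $f$ are consecutive at a vertex $v$ of valence two, then $X_e$ and
$X_f$ differ by $\{g:go=v\}$. This set is $G_e$--finite, as $G_e$ has index at
most two in the stabiliser of $v$. So parallel edges give equivalent sets,
which proves the implication from right to left. Conversely let
$X_e\preceq X_f$. Lemma \ref{basic}(1) rules out $T_f\subset T_{\bar e}$ and
$T_{\bar f}\subset T_e$, so we may suppose that $T_f\subset T_e$. A branch
vertex between $f$ and $e$ would have an edge $c$ with $T_c\subset T_e-T_f$.
Then $X_c\subset X_e\preceq X_f\subset X_c^*$, which is impossible. So $e$ and
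$f$ are parallel, and \eqref{order} is proved. In particular, each tree is a
line exactly when $\mathcal C$ has two elements.

Suppose that the trees are not lines. As there are finitely many orbits of
edges, every vertex is within a bounded distance of a branch vertex. So
forgetting the vertices of valence two turns $T$ and $T'$ into trees $T_0$ and
$T_0'$. By \eqref{order}, both have $\mathcal C$ as their ordered set of
oriented edges, and this identifies them equivariantly. Let $\sigma$ be an edge
of $T_0$, and let $r$ be the number of orbits of edges of $T$ which occur in
$\sigma$. This is the number of $i$ for which the class of $\sigma$ contains a
translate of $X_{e_i}$ or $X_{e_i}^*$, so it is the same for $T'$. An element
of $G$ which takes one edge in $\sigma$ to a different edge in $\sigma$ must
reverse $\sigma$. As $T$ has no inversions, $\sigma$ consists of $2r$ edges of
$T$ if some element of $G$ reverses it, and of $r$ edges otherwise. The same
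count holds in $T'$, so $T$ and $T'$ are isomorphic.

Suppose that the trees are lines. Identify each with $\mathbb R$, with vertex
set $\mathbb Z$, so that $T_{e_1}$ and $T'_{e_1'}$ contain the positive ends.
The stabiliser $K$ of the class of $X_{e_1}$ is the subgroup which acts by
translations, on either line. Let $t,t'\colon K\to\mathbb Z$ be the amounts of
translation. Counting orbits of edges shows that both have image $n\mathbb Z$
if $K=G$, and $2n\mathbb Z$ otherwise. Also $t(k)>0$ exactly when the points
$k^mo$, $m\ge0$, go arbitrarily far into $T_{e_1}$, that is, when
$\{k^m:m\geq 0\}\not\preceq X_{e_1}^*$. This condition is the same for $t'$. So
$t$ and $t'$ have the same kernel, image and sign, and are equal. If $K=G$, the
two actions on $\mathbb R$ now coincide. Otherwise they coincide once we place
each origin at the vertex fixed by one chosen element of $G-K$.
\end{proof}

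In terms of trees, splittings $s_1,\dots,s_n$ are compatible up to conjugacy if
there is a $G$--tree with exactly $n$ orbits of edges, which becomes isomorphic
to the tree of $s_i$ when every orbit except the $i$-th is collapsed. We call
such a tree a \emph{common refinement}. We can now prove the first theorem.

\begin{theorem}\label{compatible}
Splittings $s_1,\dots,s_n$ of a finitely generated group $G$ over finitely
generated subgroups are compatible up to conjugacy exactly when their pairwise
intersection numbers vanish. The $s_i$ then determine the underlying graph of
the resulting graph of groups, and determine its edge and vertex groups up to
conjugacy.
\end{theorem}

\begin{proof}
Let $X_i$ be a set associated to $s_i$. In any common refinement, the $i$-th
orbit contains an edge $e_i$ with $X_{e_i}\sim X_i$. The translates of the
$X_{e_i}$ are nested, so the intersection numbers vanish. Moreover Lemma
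\ref{rigid} shows that any two common refinements are isomorphic $G$--trees,
which gives the uniqueness statement.

Conversely, suppose that the pairwise intersection numbers vanish. The
translates of a single $X_i$ are nested, so no two members of $E$ cross.
Theorem \ref{nesting} provides sets $Y_i\sim X_i$ all of whose translates are
nested, and Corollary \ref{tree} provides a $G$--tree $T$ with $n$ orbits of
edges and with $X_{e_i}=Y_i$. By the case $n=1$ of Lemma \ref{rigid},
collapsing every orbit except that of $e_i$ gives the tree of $s_i$. Hence $T$
is a common refinement.
\end{proof}

The second theorem does not need Lemma \ref{rigid}.

\begin{theorem}\label{exists}
Let $H\subset G$ be finitely generated groups, and let $X$ be a non-trivial
$H$--almost invariant subset of $G$ with self-intersection number zero. Then
$X$ is equivalent to a set associated to a splitting of $G$ over a subgroup
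which contains $H$ with finite index.
\end{theorem}

\begin{proof}
No two translates of $X$ cross, so Theorem \ref{nesting} gives a non-trivial
$H$--almost invariant set $Y\sim X$ with nested translates. Corollary
\ref{tree} gives a $G$--tree with one orbit of edges, and an edge $e$ such that
$X_e=Y$ and $G_e$ is the stabiliser of $Y$. As $Y$ is non-trivial, $G$ fixes no
vertex, and so splits over $G_e$. By Lemma \ref{basic}(3), this group contains
$H$ with finite index.
\end{proof}

\end{document}
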